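\documentclass{amsart}
\usepackage{amssymb}
\title{A short construction of approximate ACH-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TX}{{}^{[\Theta]}TX}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\Smix}{\caS^{\mathrm{mix}}}
\newcommand{\euler}{\rho\partial_\rho}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We give a short proof of Matsumoto's theorem on the existence of approximately Einstein ACH metrics with a prescribed partially integrable CR infinity, including the vanishing orders of all components of the Einstein tensor. To leading order, the level sets of a boundary defining function are Heisenberg groups. This turns the tangential Einstein equation into one matrix equation, whose indicial map is triangular. The Tanaka--Webster connection is not needed. The same computation gives the uniqueness of the expansion and the CR obstruction tensor.
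\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Epstein, Melrose and Mendoza \cite{EMM} defined asymptotically complex hyperbolic (ACH) metrics by abstracting the boundary behavior of Bergman-type metrics on strictly pseudoconvex domains. Such a metric induces on the boundary an almost CR structure, which need only be partially integrable. Matsumoto \cite{M1} proved that every nondegenerate structure of this kind comes from a smooth ACH metric that is Einstein to high order, and found a CR-invariant tensor that prevents further improvement. In this note we reprove his existence theorem without any pseudohermitian calculus.

For real hypersurfaces in $\mathbb{C}^{n+1}$, approximate solutions go back to Fefferman's work \cite{Fe} on the complex Monge--Amp\`ere equation. For general ACH metrics, Biquard \cite{Bi1} developed the perturbation theory of the Einstein equation, and Biquard and Herzlich \cite{BH1,BH2} studied the expansions of its solutions. The formal problem was also considered by Seshadri \cite{S}. Its counterpart for asymptotically real hyperbolic metrics has a brief solution \cite{FG,GH}: one solves the tangential part of the equation in a normal form, and the Bianchi identity takes care of the rest. We show that the complex case needs little more.

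Let $(M,T^{1,0})$ be a nondegenerate partially integrable almost CR manifold of dimension $2n+1\ge 3$, with contact distribution $H$ and complex structure $J\in\operatorname{End}H$. For a pseudohermitian structure $\theta$, the Levi form $h(Y,Z)=d\theta(Y,JZ)$ on $H$ is symmetric, $J$-invariant and nondegenerate. Its signature is arbitrary. For an ACH metric $g$ we put
\[
\Ein:=\Ric+\tfrac12(n+2)g.
\]
The remaining terminology is recalled in \S\ref{sec:normal}. The following is \cite[Theorem 0.1]{M1}; we use the numbering of the 2010 preprint.

\begin{thm}\label{thm:main}
Suppose that $M$ is the boundary of a $(2n+2)$-dimensional $[\Theta]$-manifold $X$ and that $T^{1,0}$ is compatible with $[\Theta]$. Then $(M,T^{1,0})$ is the CR infinity of an ACH metric $g$ such that, in every distinguished local frame $\{W_\infty,W_0,W_\alpha,W_{\bar\alpha}\}$ and for every boundary defining function $\rho$,
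\begin{equation}\label{eq:main}
\begin{aligned}
\Ein_{\infty\infty},\ \Ein_{\infty0},\ \Ein_{00}&=O(\rho^{2n+4}),\\
\Ein_{\infty\alpha},\ \Ein_{0\alpha},\ \Ein_{\alpha\bar\beta}&=O(\rho^{2n+3}),\\
\Ein_{\alpha\beta}&=O(\rho^{2n+2}).
\end{aligned}
\end{equation}
\end{thm}

The theorem concerns the germ of $g$ along $M$, and as in \cite{M1} the metric is constructed on a collar. If $h$ is positive definite, a partition of unity extends it to $X$.

We also recover the sharper normal-form statement \cite[Theorem 5.2]{M1}, with its uniqueness assertion, and the invariance of the CR obstruction tensor \cite[Theorem 0.2 (1)]{M1}.

\begin{thm}\label{thm:obstruction}
Let $g$ satisfy \eqref{eq:main}, and let $\theta$ be a pseudohermitian structure. Choose $\rho$ so that $\rho^4g$ pulls back to $\theta^2$ on $M$. Then
\[
\caO_{\alpha\beta}:=\bigl(\rho^{-2n-2}\Ein_{\alpha\beta}\bigr)\big|_M,
\]
regarded as a tensor on $T^{1,0}$, depends only on $(M,T^{1,0},\theta)$. It is multiplied by $e^{-2nu}$ when $\theta$ is replaced by $e^{2u}\theta$.
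\end{thm}

The further properties of $\caO_{\alpha\beta}$ and the logarithmic solutions studied in \cite{M1} are not revisited here.

The original proof compares the Levi-Civita connection of $g$ with an extension of the Tanaka--Webster connection and tabulates the difference tensor, its derivatives and its products. It treats the lowest orders separately, and it needs subleading terms of the linearized equation. The simplest earlier proof that we know of is in Matsumoto's thesis \cite{M2}; see the outline in \cite{M3} and, for $n=1$, the account in \cite{Mar}. There all components are perturbed at the same order, so the subleading terms can be discarded, but the difference tensor and the Einstein tensor are still computed component by component.

Two observations remove these computations. First, the Ricci tensor of a level set of $\rho$ agrees to leading order with that of a left-invariant metric on the Heisenberg group, which has a one-line formula. Hence the whole tangential Einstein tensor is given by one matrix expression, \eqref{eq:E}. Second, the generator $D$ of the Heisenberg dilations is an eigenvector of every indicial map of this expression. In a splitting that contains $D$ the indicial maps are triangular, and their eigenvalues can be read off. The Bianchi identity is then applied once, after the metric has been built. The first line of \eqref{eq:main} gains its last order by parity.

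Several ingredients are borrowed. The normal form and the order-by-order correction are those of \cite{FG,GS,M1}, and the symmetry $\rho\mapsto-\rho$ is noted in \cite{M3}. The equations of a family of equidistant hypersurfaces are classical; see \cite{EW} for cohomogeneity one metrics and \cite{Bi2} for asymptotically hyperbolic ones. Homogeneous models at boundary points are used in \cite{EMM,Bi1,AB}. The role of the derivation $D$ is familiar from the theory of Einstein solvmanifolds \cite{H}, whose cohomogeneity one deformations are studied in \cite{T}. Our contribution is to combine these into a direct proof of Theorem \ref{thm:main}.

Normal-form metrics are set up in \S\ref{sec:normal}. We derive the matrix expression in \S\ref{sec:einstein} and linearize it in \S\ref{sec:perturbation}. Both theorems are proved in \S\ref{sec:solution}. Throughout, ``smooth'' means $C^\infty$ up to the boundary, and $O(\rho^m)$ denotes $\rho^m$ times a smooth quantity.

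\section{ACH metrics in normal form}\label{sec:normal}

We recall the definitions from \cite{EMM,M1}. A \emph{$[\Theta]$-structure} on $X$ is a conformal class of sections $\Theta$ of $T^*X|_M$ whose pullbacks to $M=\partial X$ vanish nowhere. \emph{Compatibility} means that these pullbacks are the pseudohermitian structures of $(M,T^{1,0})$. The vector fields $V$ with $V|_M=0$ and $\tilde\Theta(V)=O(\rho^2)$, where $\tilde\Theta$ extends $\Theta$, are the sections of a vector bundle $\TX$. Its fibers over $M$ are Lie algebras, whose first and second derived algebras form bundles $K_1\supset K_2$.

A smooth nondegenerate fiber metric $g$ on $\TX$ is \emph{ACH with CR infinity $(M,T^{1,0})$} if the following conditions hold along $M$.
\begin{enumerate}
\item $|d\rho/\rho|_g=1/2$ and $g$ is positive on $K_2$. Thus there are orthogonal splittings $\TX|_M=R\oplus K_1$ and $K_1=K_2\oplus L$.
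\item The bracket with the element $r\in R$ satisfying $(d\rho/\rho)(r)=1$ is the identity on $L$.
\item The isomorphism $H\to L$ sending $Y$ to the $L$-component of $\rho Y$ identifies $g|_L$ with the Levi form of $\theta$, where $\theta^2$ is the pullback of $\rho^4g$ to $M$.
\end{enumerate}
A local frame $\{W_\infty,W_0,W_\alpha,W_{\bar\alpha}\}$ is \emph{distinguished} if, along $M$, the fields $W_\infty$, $W_0$ and $\{W_\alpha\}$ span $R$, $K_2$ and the image of $T^{1,0}$ respectively, and $W_{\bar\alpha}=\overline{W_\alpha}$.

Fix $\Theta$, and let $\theta$ be its pullback and $T$ the Reeb field of $\theta$. Using an inward vector field annihilated by $\Theta$ along $M$, identify a collar of $M$ in $X$ with a neighborhood of $M\times\{0\}$ in $M\times[0,\infty)_\rho$. Tensors on $M$ are extended independently of $\rho$; in particular $\theta$ extends $\Theta$.

Let $\pi_T$ and $\pi_H$ be the projections of $TM=\bbR T\oplus H$. Extend $J$ and $h$ by zero on $T$, and put
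\[
\gamma_0:=\theta^2+h,\qquad D:=2\pi_T+\pi_H,\qquad Q:=\tr D=2n+2.
\]
Then $\gamma_0(JY,Z)=d\theta(Y,Z)$ and $J^2=-\pi_H$. For a vector field $Y$ on $M$ we write
\[
W_Y:=\rho^DY=\rho^2\pi_TY+\rho\,\pi_HY.
\]
These fields and $\euler$ span $\TX$. Orders of vanishing of tensors on $X$ always refer to this bundle. For any smooth function $\varphi$ we have
\begin{equation}\label{eq:brackets}
[\euler,W_Y]=W_{DY},\qquad [W_Y,W_Z]=-d\theta(Y,Z)W_T+O(\rho),\qquad W_Y\varphi=O(\rho).
\end{equation}

\begin{dfn}
Let $\gamma$ be a smooth family of symmetric $2$-tensors on $M$, parametrized by $\rho$ and equal to $\gamma_0$ at $\rho=0$. The associated \emph{normal-form metric} is defined near $M$ by
\begin{equation}\label{eq:normal}
g=4\frac{d\rho^2}{\rho^2}+g_\rho,\qquad g_\rho(W_Y,W_Z)=\gamma(Y,Z).
\end{equation}
We call $\gamma$ \emph{even} if it is polynomial in $\rho$ and $g_{-\rho}=g_\rho$. This means that $\gamma(T,T)$ and $\gamma|_H$ are even in $\rho$, while $\gamma(T,\cdot)|_H$ is odd.
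\end{dfn}

For the metric \eqref{eq:normal}, the relations \eqref{eq:brackets} give $R=\bbR\,\euler$, $K_2=\bbR W_T$ and $L=\{W_Y:Y\in H\}$, and conditions (1)--(3) follow at once. So $g$ is ACH with the required CR infinity. A local frame $\{Z_\alpha\}$ of $T^{1,0}$ gives the distinguished frame
\[
\{\euler,\ \rho^2T,\ \rho Z_\alpha,\ \rho Z_{\bar\alpha}\},
\]
which we call \emph{standard}. The metric coefficients and structure functions of this frame are smooth. By Koszul's formula, so are the components of $\Ein$.

\begin{lem}\label{lem:parity}
If $\gamma$ is even, then in a standard frame $\Ein_{\infty\alpha}$ and $\Ein_{0\alpha}$ are odd functions of $\rho$, and $\Ein_{\infty\infty}$, $\Ein_{\infty0}$, $\Ein_{00}$, $\Ein_{\alpha\bar\beta}$, $\Ein_{\alpha\beta}$ are even.
\end{lem}

\begin{proof}
Formula \eqref{eq:normal} makes sense for small $\rho$ of either sign, and the components of $\Ein$ are smooth across $\rho=0$. The reflection $\rho\mapsto-\rho$ is an isometry. It fixes $\euler$ and $\rho^2T$ and reverses $\rho Z_\alpha$.
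\end{proof}

\section{The Einstein tensor along the level sets}\label{sec:einstein}

Let $g$ be in normal form and put $t=-\log\rho$, so that $g=4\,dt^2+g_\rho$. A prime denotes $\partial_t=-\euler$, and $\nabla$, $\dv$, $d$ refer to the level sets $(M,g_\rho)$. Define a function $f$, a $1$-form $\eta$ and endomorphisms $e$, $S$ of $TM$, all depending on $\rho$, by
\begin{gather*}
f=\Ein(\partial_t,\partial_t),\qquad \eta(Y)=\Ein(\partial_t,Y),\\
g_\rho(eY,Z)=4\Ein(Y,Z),\qquad S=\tfrac12g_\rho^{-1}g_\rho'.
\end{gather*}
We use two standard facts, valid for any family $g_\rho$ of any signature. The Gauss and Riccati equations give
\begin{equation}\label{eq:gauss}
e=4g_\rho^{-1}\Ric(g_\rho)+2(n+2)-S'-(\tr S)S.
\end{equation}
The normal and tangential parts of the contracted Bianchi identity are
\begin{align}
f'+2(\tr S)f+8\dv\eta&=(\tr e)'+2\tr(Se),\label{eq:bianchi1}\\
\eta'+(\tr S)\eta+\dv e&=\tfrac12d(f+\tr e).\label{eq:bianchi2}
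\end{align}

The curvature term in \eqref{eq:gauss} is algebraic to leading order. Define $F$ by $\gamma(FY,Z)=d\theta(Y,Z)$. It is $\gamma$-skew, it annihilates $T$, and it equals $J$ at $\rho=0$. Set
\begin{align}
A_YZ&:=\tfrac12\bigl(\gamma(FY,Z)T+\gamma(T,Z)FY+\gamma(T,Y)FZ\bigr),\label{eq:A}\\
\caR(\gamma)Y&:=2\gamma(T,T)F^2Y-\tr(F^2)\,\gamma(T,Y)T.\label{eq:R}
\end{align}
Since $\gamma(T,FY)=0$, we have $\tr A_Y=0$.

\begin{lem}\label{lem:heisenberg}
We have $\nabla_{W_Z}W_Y=W_{A_YZ}+O(\rho)$ and
\[
4\Ric(g_\rho)(W_Y,W_Z)=\gamma\bigl((\caR(\gamma)+\rho B)Y,Z\bigr),
\]
where $B$ is a smooth function of $\rho$ and of the $2$-jet of $\gamma$ in the directions of $M$.
\end{lem}

\begin{proof}
Take a local frame $\{Y_i\}$ of $TM$, and use Koszul's formula to express the connection and curvature of $g_\rho$ in the frame $\{W_{Y_i}\}$. By \eqref{eq:brackets}, every differentiation produces a factor $\rho$, and so does every part of a bracket other than $-d\theta(Y_i,Y_j)W_T$. Terms with such a factor go into the remainders. The other terms, at $p\in M$, are those of the left-invariant metric $\gamma_p$ on the Heisenberg group with Lie algebra
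\[
T_pM,\qquad [Y,Z]=-d\theta(Y,Z)T.
\]

It remains to carry out the well-known computation for this group. Koszul's formula gives $\nabla_ZY=A_YZ$. Since $[Z,Y]=(A_Y-\nabla_Y)Z$,
\begin{align*}
\Ric(Y,Y)&=\tr\bigl(Z\mapsto\nabla_Z\nabla_YY-\nabla_Y\nabla_ZY-\nabla_{[Z,Y]}Y\bigr)\\
&=\tr A_{\nabla_YY}-\tr A_Y^2=-\tr A_Y^2.
\end{align*}
The first two terms of \eqref{eq:A} form a symmetric endomorphism and the third is skew. Hence
\[
4\tr A_Y^2=2\gamma(T,T)\gamma(FY,FY)+\gamma(T,Y)^2\tr F^2=-\gamma(\caR(\gamma)Y,Y).\qedhere
\]
\end{proof}

We now rewrite \eqref{eq:gauss} in terms of the fields $W_Y$. Put $E:=\rho^{-D}e\rho^D$ and $\Sigma:=\rho^{-D}S\rho^D$, so that
\[
\gamma(EY,Z)=4\Ein(W_Y,W_Z).
\]

\begin{prop}\label{prop:E}
Let $D^*$ be the $\gamma$-adjoint of $D$. Then $\Sigma=\frac12(\gamma^{-1}\gamma'+D+D^*)$ and
\begin{equation}\label{eq:E}
E=\caR(\gamma)+2(n+2)-\Sigma'+[D,\Sigma]-(\tr\Sigma)\Sigma+\rho B.
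\end{equation}
In particular, $\Sigma=D+O(\rho)$ and $E=O(\rho)$.
\end{prop}

\begin{proof}
We have $(\rho^{-D})'=D\rho^{-D}$. Differentiating $g_\rho=\gamma(\rho^{-D}\cdot,\rho^{-D}\cdot)$ gives the formula for $\Sigma$, and similarly $\rho^{-D}S'\rho^D=\Sigma'-[D,\Sigma]$. So \eqref{eq:E} follows from \eqref{eq:gauss} and Lemma \ref{lem:heisenberg}. At $\rho=0$ we have $\gamma'=0$, $\Sigma=D$ and $\Sigma'=0$, and therefore
\[
E=(2n\pi_T-2\pi_H)+2(n+2)-(2n+2)(2\pi_T+\pi_H)=0.\qedhere
\]
\end{proof}

\section{Perturbation of the metric}\label{sec:perturbation}

Let $\caS$ be the bundle of $\gamma_0$-symmetric endomorphisms of $TM$. We split it as
\[
\caS=\Smix\oplus\caS^-\oplus\caS^+_0\oplus\bbR D\oplus\bbR\pi_H.
\]
Elements of $\Smix$ map $\bbR T$ into $H$ and $H$ into $\bbR T$. Elements of $\caS^-$ annihilate $T$ and anticommute with $J$, hence are trace-free. Elements of $\caS^+_0$ annihilate $T$, commute with $J$ and are trace-free. As bilinear forms, $\Smix$ corresponds to the components of type $0\alpha$, $\caS^-$ to those of type $\alpha\beta$, and the last three summands to those of types $00$ and $\alpha\bar\beta$.

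\begin{prop}\label{prop:indicial}
Let $m\ge1$, let $k$ be a section of $\caS$, and suppose that
\[
\tilde\gamma=\gamma+2\rho^m\gamma_0(k\,\cdot,\cdot)+O(\rho^{m+1}).
\]
Then $\tilde E=E+\rho^mI_mk+O(\rho^{m+1})$, where $I_m$ is the endomorphism of $\caS$ given by
\begin{equation}\label{eq:indicial}
\begin{aligned}
I_mk&=(m+1)(Q+1-m)\,k &&\text{for }k\in\Smix,\\
I_mk&=m(Q-m)\,k &&\text{for }k\in\caS^-,\\
I_mk&=\bigl(m(Q-m)+8\bigr)k &&\text{for }k\in\caS^+_0,\\
I_mD&=m(2Q-m)\,D,\\
I_m\pi_H&=\bigl(m(Q-m)+4n+8\bigr)\pi_H+2n(m-2)D.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Every term of \eqref{eq:E} changes by $O(\rho^m)$, and we write $\delta$ for the coefficient of $\rho^m$ in the change. The term $\rho B$ does not contribute. Since $m\ge1$ and $\gamma=\gamma_0+O(\rho)$, the other terms may be linearized at $\gamma_0$.

We have $\delta(\gamma^{-1}\gamma')=-2mk$ and $\delta D^*=2[D,k]$. Thus $\delta\Sigma=[D,k]-mk$ and $\delta\Sigma'=-m\,\delta\Sigma$, and \eqref{eq:E} gives
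\begin{equation}\label{eq:linear}
I_mk=\delta\caR+(Q-m-\ad D)(m-\ad D)k+m(\tr k)D.
\end{equation}
Next, $\delta F=-2kJ$, so $\delta(F^2)=2(k\pi_H-JkJ)$, which has trace $4\tr(k\pi_H)$. Hence \eqref{eq:R} gives
\begin{equation}\label{eq:deltaR}
\delta\caR=4\bigl(k\pi_H-JkJ-\theta(kT)\pi_H-\tr(k\pi_H)\pi_T+n\pi_Tk\bigr).
\end{equation}

On the last four summands of $\caS$ we have $\ad D=0$, and the values of \eqref{eq:deltaR} are, in order,
\[
0,\qquad 8k,\qquad 0,\qquad 8\pi_H-8n\pi_T=(4n+8)\pi_H-4nD.
\]
This proves the last four lines of \eqref{eq:indicial}.

For $k\in\Smix$, write $k=k_++k_-$ with $k_+=k\pi_H=\pi_Tk$. Then $[D,k_\pm]=\pm k_\pm$, $\tr k=0$ and $\delta\caR=2Qk_+$. By \eqref{eq:linear}, $k_-$ is multiplied by $(Q+1-m)(m+1)$, and $k_+$ by $2Q+(Q-m-1)(m-1)$. These two numbers are equal.
\end{proof}

Thus $I_m$ is triangular. \emph{For $1\le m\le Q$ all its diagonal entries are positive, except that $I_Q$ vanishes on $\caS^-$.} Moreover, $I_m$ preserves $\Smix$, $\caS^-$ and the sum of the other three summands.

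\begin{rem}
The product of the last two diagonal entries is $m(2Q-m)(m+2)(Q+2-m)$. Up to a constant and the shift $m\mapsto m+2$, this is the quartic determinant in the proof of \cite[Theorem 5.2]{M1}.
\end{rem}

\section{Construction of the metric and the obstruction tensor}\label{sec:solution}

We begin by showing that only the tangential equation has to be solved.

\begin{lem}\label{lem:bianchi}
Suppose that a normal-form metric satisfies
\begin{equation}\label{eq:goal}
E=\rho^QE_Q+O(\rho^{Q+1}),\qquad E_Q\in\caS^-.
\end{equation}
Then $f$ and $\eta(W_Y)$ are $O(\rho^{Q+1})$ for every $Y$.
\end{lem}

\begin{proof}
Lemma \ref{lem:heisenberg} and $\tr A_Y=0$ give $\dv W_Y=O(\rho)$. Together with the last relation in \eqref{eq:brackets}, this shows that $\dv$ on vector fields and $1$-forms, and $d$ on functions, raise the order of vanishing by one.

The terms involving $e$ in \eqref{eq:bianchi1} and \eqref{eq:bianchi2} are all $O(\rho^{Q+1})$. For $\tr e$ and $\tr(Se)$ this holds because $\tr E_Q=\tr(DE_Q)=0$. For the divergence we have
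\[
(\dv e)(W_Y)=\dv(eW_Y)-\tr(e\circ\nabla W_Y)=-\rho^Q\tr(E_QA_Y)+O(\rho^{Q+1}).
\]
By \eqref{eq:A}, $\tr(E_QA_Y)$ vanishes at $\rho=0$, since $E_QT=0$, $\theta\circ E_Q=0$ and $\tr(E_QJ)=0$.

Now suppose that, for some $m$ with $0\le m\le Q$,
\[
f=\rho^mf_m+O(\rho^{m+1}),\qquad \eta(W_Y)=\rho^m\eta_m(Y)+O(\rho^{m+1}).
\]
This is true for $m=0$. The terms $\dv\eta$ and $df$ are $O(\rho^{m+1})$. Since $\tr S=Q+O(\rho)$ and $\eta'(W_Y)=(\eta(W_Y))'+\eta(W_{DY})$, the coefficients of $\rho^m$ in \eqref{eq:bianchi1} and \eqref{eq:bianchi2} are
\[
(2Q-m)f_m=0,\qquad \eta_m\circ(Q-m+D)=0.
\]
Hence $f_m=0$ and $\eta_m=0$, and the lemma follows by induction on $m$.
\end{proof}

\begin{thm}\label{thm:existence}
There is an even family $\gamma$, of degree at most $2n+2$ in $\rho$, whose normal-form metric satisfies \eqref{eq:main} and also $\Ein_{\alpha\bar\beta}=O(\rho^{2n+4})$ in every standard frame.
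\end{thm}

\begin{proof}
Start with $\gamma=\gamma_0$. It is even, and $E=O(\rho)$ by Proposition \ref{prop:E}.

Suppose that $\gamma$ is even and $E=\rho^mE_m+O(\rho^{m+1})$, where $1\le m\le Q$. Then $E_m\in\caS$, because $E$ is $\gamma$-symmetric. By Lemma \ref{lem:parity}, $E_m$ lies in $\Smix$ if $m$ is odd, and in the sum of the other four summands if $m$ is even.

If $m<Q$, put $k=-I_m^{-1}E_m$. If $m=Q$, do the same with the $\caS^-$-component of $E_Q$ omitted, inverting $I_Q$ on the sum of the other summands. In both cases $\gamma+2\rho^m\gamma_0(k\,\cdot,\cdot)$ is again even. By Proposition \ref{prop:indicial}, this correction removes $E_m$ when $m<Q$, and achieves \eqref{eq:goal} when $m=Q$.

By \eqref{eq:goal} and Lemma \ref{lem:bianchi}, $\Ein_{\alpha\beta}$ and its conjugate are $O(\rho^Q)$, and all other components are $O(\rho^{Q+1})$. The components $\Ein_{\infty\infty}$, $\Ein_{\infty0}$, $\Ein_{00}$ and $\Ein_{\alpha\bar\beta}$ are even in $\rho$, and $Q+1$ is odd. So these four are $O(\rho^{Q+2})$.
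\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the metric of Theorem \ref{thm:existence}. The choice of defining function does not affect \eqref{eq:main}. Up to nonvanishing factors in $W_\infty$ and $W_0$ and a linear change of the $W_\alpha$, any distinguished frame differs from a standard one by $O(\rho)$. Since $\Ein=O(\rho^Q)$, such a difference changes each component by $O(\rho^{Q+1})$. This preserves the last two lines of \eqref{eq:main}. Since $\Ein(W_\infty,\cdot)$ and $\Ein(W_0,\cdot)$ are $O(\rho^{Q+1})$, the components in the first line change only by $O(\rho^{Q+2})$.
\end{proof}

The uniqueness statement can also be read off from \eqref{eq:indicial}.

\begin{prop}\label{prop:uniqueness}
Let $g$ be the metric of Theorem \ref{thm:existence}, and let $\tilde g$ be any normal-form metric satisfying \eqref{eq:main}. Then $\tilde E_Q=E_Q$. In a standard frame, the $\alpha\beta$-components of $\tilde g-g$ are $O(\rho^{2n+2})$, and those of types $00$, $0\alpha$ and $\alpha\bar\beta$ are $O(\rho^{2n+3})$. If also $\widetilde{\Ein}_{\alpha\bar\beta}=O(\rho^{2n+4})$, then those of types $00$ and $\alpha\bar\beta$ are $O(\rho^{2n+4})$.
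\end{prop}

\begin{proof}
Both metrics satisfy \eqref{eq:goal}. As $I_m$ is injective for $1\le m<Q$, we have
\[
\tilde\gamma-\gamma=2\rho^Q\gamma_0(k\,\cdot,\cdot)+O(\rho^{Q+1}),\qquad I_Qk=\tilde E_Q-E_Q\in\caS^-.
\]
The kernel of $I_Q$ is $\caS^-$, and its image meets $\caS^-$ only in zero. Hence $\tilde E_Q=E_Q$ and $k\in\caS^-$, which proves the first two assertions.

Adding $2\rho^Q\gamma_0(k\,\cdot,\cdot)$ to $\gamma$ preserves evenness and \eqref{eq:goal}, and so preserves the estimates of Theorem \ref{thm:existence}. We may therefore assume that $\tilde\gamma-\gamma=2\rho^{Q+1}\gamma_0(l\,\cdot,\cdot)+O(\rho^{Q+2})$. The $00$- and $\alpha\bar\beta$-components of both Einstein tensors are $O(\rho^{Q+2})$, so $I_{Q+1}l\in\Smix\oplus\caS^-$. On the other three summands, the diagonal entries of $I_{Q+1}$ are $5-2n$, $Q^2-1$ and $2n+5$. None of these vanishes, and thus $l\in\Smix\oplus\caS^-$.
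\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Here, and only here, we use the following standard fact (\cite{GS}; see also \cite[\S1]{M1}): given an ACH metric and a pseudohermitian structure $\theta$, there is a boundary-fixing, $[\Theta]$-preserving identification of a collar with a neighborhood of $M\times\{0\}$ in which the metric has the form \eqref{eq:normal}.

The tensor $\caO_{\alpha\beta}$ involves $\rho$ only through $d\rho|_M$, which is fixed by $g$ and $\theta$. So we may compute it in normal form, where it equals $\frac14h(E_QZ_\alpha,Z_\beta)$. By Proposition \ref{prop:uniqueness}, this is independent of $g$.

Replacing $\theta$ by $e^{2u}\theta$ replaces $\rho$ by $e^u\rho+O(\rho^2)$, and multiplies the isomorphism $H\to L$ by $e^u$. Hence $\caO_{\alpha\beta}$ is multiplied by $e^{-(2n+2)u}e^{2u}=e^{-2nu}$.
\end{proof}

\end{document}
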